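\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{A}[thm]{}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\ModR}{\mathrm{Mod}\text{-}R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\EMP}{\textbf}

\title[A short proof of the telescope conjecture for t-structures]{A short proof of the telescope conjecture for t-structures over commutative noetherian rings}
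\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Derived category; telescope conjecture; t-structure; Koszul complex.}
\subjclass[2020]{Primary 13D09. Secondary 18G80.}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Hrbek and Nakamura that homotopically smashing t-structures over a commutative noetherian ring are compactly generated. The compact generators are found directly in the aisle, using textbook commutative algebra. The proof needs no local cohomology, no depth theory for unbounded complexes, and no classification theorem. The classification of compactly generated t-structures by Alonso Tarr\'{i}o, Jerem\'{i}as L\'{o}pez and Saor\'{i}n, on which the original proof depends, is recovered as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The telescope conjecture for a compactly generated triangulated category is the assertion that compact objects generate the kernel of every coproduct-preserving Bousfield localization. It goes back to Ravenel \cite{R}, and in its original setting of spectra it was disproved by Burklund, Hahn, Levy and Schlank \cite{BHLS}. For the unbounded derived category $\Der(R)$ of a commutative ring $R$, it can fail by an example of Keller \cite{Ke}, but Neeman \cite{N} proved it when $R$ is noetherian.

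Bousfield localizations are the stable instances of the t-structures of \cite{BBD}. For general t-structures, the role of preserving coproducts is taken by a condition of Saor\'{i}n, \v{S}\v{t}ov\'{i}\v{c}ek and Virili \cite{SSV}, who call a t-structure homotopically smashing when directed homotopy colimits preserve its coaisle. Compactly generated t-structures have this property, and over a commutative noetherian ring they were classified by Alonso Tarr\'{i}o, Jerem\'{i}as L\'{o}pez and Saor\'{i}n \cite{AJS}. Hrbek and Nakamura extended Neeman's theorem as follows, and the purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{HN}}]\label{T:main}
If $R$ is a commutative noetherian ring, then every homotopically smashing t-structure in $\Der(R)$ is compactly generated.
\end{thm}

The bounded below case is due to Hrbek \cite{Hcom}. The proof in \cite{HN} first uses the classification of \cite{AJS} to reduce the theorem to building each object of the coaisle from shifted injective modules in the coaisle. The object is then cut into local cohomology complexes, one for each prime, and reassembled by Zorn's lemma. The pieces are handled by the theorem of Foxby and Iyengar \cite{FI} on the depth of unbounded complexes, a lemma from \cite{N}, and Milnor limits and colimits of truncations. Among later treatments, Sabatini \cite{Sa} proves a generalization to Dynkin quivers, again by decomposing the coaisle with local cohomology functors, through a local-to-global principle and a minimality theorem. The extension to schemes by Dubey and Sahoo \cite{DS} takes Theorem~\ref{T:main} as an input. Herbera, Hrbek and Le Gros \cite{HHL} reprove the classification of compactly generated t-structures by means of local depth.

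We do not decompose the objects of the coaisle. It is enough to show that each non-zero object $X$ of the \emph{aisle} receives a non-zero map from a compact object of the aisle. Writing $K(\pp)$ for a Koszul complex on a prime $\pp$, we obtain this from two statements.
\begin{enumerate}
\item[(a)] There are $n\in\Z$ and $\pp\in\Supp H^n(X)$ with a non-zero map $K(\pp)[-n]\to X$.
\item[(b)] For all $n\in\Z$ and $\pp\in\Supp H^n(X)$, the complex $K(\pp)[-n]$ is in the aisle.
\end{enumerate}
The first is proved by choosing a minimal prime, and the second by choosing an ideal maximal with respect to a non-vanishing condition. Neither argument looks for the lowest cohomology of a complex, so unbounded complexes need no special care.

Several ingredients are borrowed, and we prove each in the form needed. The passage from an object of the coaisle to a residue field and then to its injective envelope (Lemma~\ref{L:inj}) is adapted from \cite[Lemmas 2.6, 2.8 and 2.11]{HN} and \cite[\S 2]{Hcom}, and has its origin in \cite{N}. Testing the aisle against injective modules is also an idea of \cite{Hcom,HN}, and the Koszul generators are those of \cite{AJS}. The induction in Lemma~\ref{L:detect} is familiar from support theory, see \cite[\S 5]{BIK}; compare also the use of maps out of Koszul complexes in \cite[\S 4]{LS}. Lemma~\ref{L:prime} is an instance of the classical ``maximal implies prime'' argument, for which see \cite{LR}. Our contribution is the route through (a) and (b), on which these elementary ingredients suffice.

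Theorem~\ref{T:main} is proved in Section~\ref{S:proof}, where we also deduce the classification of \cite{AJS}. The appendix recalls the routine translation of the definition in \cite{SSV} from derivators to complexes.

\medskip
\noindent{\bf Convention.} The ring $R$ is always commutative and noetherian. Complexes are graded cohomologically, and subcategories are full and closed under isomorphisms. An unadorned $\Hom$ is taken in $\Der(R)$.

\section{Koszul generators for homotopically smashing t-structures}\label{S:proof}

Let us first fix the terminology. For a class $\Ccal$ of objects of $\Der(R)$, put
$$\Ccal^{\perp}=\{Y \mid \Hom(C,Y)=0~\forall C\in\Ccal\},\qquad
{}^{\perp}\Ccal=\{X \mid \Hom(X,C)=0~\forall C\in\Ccal\}.$$
A \EMP{t-structure} is a pair $(\Ucal,\Vcal)$ of subcategories such that $\Hom(\Ucal,\Vcal)=0$, $\Ucal[1]\subseteq\Ucal$, and each $Y\in\Der(R)$ has an \EMP{approximation triangle}
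$$U\to Y\to V\to U[1]\qquad (U\in\Ucal,\ V\in\Vcal).$$
The \EMP{aisle} $\Ucal$ equals ${}^{\perp}\Vcal$ and the \EMP{coaisle} $\Vcal$ equals $\Ucal^{\perp}$. Thus both are closed under extensions and direct summands, and $\Vcal[-1]\subseteq\Vcal$. The t-structure is \EMP{compactly generated} if $\Vcal=\Scal^{\perp}$ for a set $\Scal$ of compact objects; up to isomorphism, these are the bounded complexes of finitely generated projective modules. It is \EMP{homotopically smashing} if $\Vcal$ contains the degreewise direct limit of every direct system of complexes whose terms lie in $\Vcal$. This agrees with the definition in \cite{SSV,HN}, see \ref{A:hocolim}.

For a prime $\pp$, let $\kappa(\pp)$ be the residue field of $R_\pp$ and $E(R/\pp)$ the injective envelope of $R/\pp$. For a module $M$, let $\Supp M=\{\pp\in\Spec(R)\mid M_\pp\neq0\}$. Fix generators $x_1,\dots,x_r$ of each prime $\pp$. Starting with $K_0=R$ and taking mapping cones, we obtain triangles
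\begin{equation}\label{E:koszul}\tag{$*$}
K_{j-1}\xrightarrow{\,x_j\,}K_{j-1}\to K_j\to K_{j-1}[1]\qquad(1\le j\le r).
\end{equation}
The \EMP{Koszul complex} $K(\pp)=K_r$ consists of finitely generated free modules in degrees $-r,\dots,0$, so it is compact.

Besides the derived tensor-Hom adjunction \cite{Sp}, the proof of Theorem~\ref{T:main} uses the following textbook results.

\begin{fact}\label{F}
Let $\pp\in\Spec(R)$.
\begin{enumerate}
\item[(i)] The height of $\pp$ is finite \cite[Theorem 13.5]{Mat}.
\item[(ii)] The cohomology of $K(\pp)$ is annihilated by $\pp$ \cite[Theorem 16.4]{Mat}.
\item[(iii)] $E(R/\pp)$ is an $R_\pp$-module, and each of its elements is annihilated by a power of $\pp$ \cite[Theorem 18.4]{Mat}. Hence it is the directed union of its $R_\pp$-submodules of finite length.
\item[(iv)] Like every flat module, $R_\pp$ is a direct limit of finitely generated free $R$-modules \cite{La}.
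\end{enumerate}
\end{fact}

The first two lemmas concern arbitrary complexes.

\begin{lem}\label{L:detect}
For every non-zero $X\in\Der(R)$, there are $n\in\Z$ and $\pp\in\Supp H^n(X)$ such that $\Hom(K(\pp)[-n],X)\neq0$.
\end{lem}

\begin{proof}
By Fact~\ref{F}(i), the non-empty set $\bigcup_{i\in\Z}\Supp H^i(X)$ has a minimal element $\pp$. Choose any $n$ with $H^n(X)_\pp\neq0$. Call a module $M$ \emph{torsion} if $M[1/x]=0$ for all $x\in\pp$. Every $H^i(X)_\pp$ is torsion, because the primes of $R_\pp[1/x]$ come from primes strictly contained in $\pp$, and $H^i(X)$ vanishes at those.

With the notation of \eqref{E:koszul}, put $M^i_j=\Hom(K_j[-i],X)_\pp$. We show by induction on $j$ that $M^i_j$ is torsion for all $i$ and that $M^n_j\neq0$. This holds for $j=0$, as $M^i_0=H^i(X)_\pp$. For $j\geq1$, the triangle \eqref{E:koszul} gives exact sequences
$$M^{i-1}_{j-1}\to M^i_j\to M^i_{j-1}\xrightarrow{\,x_j\,}M^i_{j-1}.$$
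So $M^i_j$ is torsion. Since $x_j$ cannot act injectively on the non-zero torsion module $M^n_{j-1}$, we also get $M^n_j\neq0$. The case $j=r$ proves the lemma.
\end{proof}

\begin{lem}\label{L:prime}
Let $Y\in\Der(R)$, $n\in\Z$, and let $I$ be an ideal with $\Hom((R/I)[-n],Y)\neq0$. Then $\Hom((R/\qq)[-n],Y)_\qq\neq0$ for some prime $\qq\supseteq I$.
\end{lem}

\begin{proof}
Write $F(M)=\Hom(M[-n],Y)$ for a module $M$. Among the ideals containing $I$, let $\qq$ be maximal with $F(R/\qq)\neq0$; note that $\qq\neq R$. For $x\in R\setminus\qq$, consider the exact sequence
$$0\to R/(\qq:x)\xrightarrow{\,x\,}R/\qq\to R/(\qq+xR)\to0.$$
By maximality $F(R/(\qq+xR))=0$, so the induced map $F(R/\qq)\to F(R/(\qq:x))$ is injective. Its target is therefore non-zero, and maximality gives $(\qq:x)=\qq$. As $x\notin\qq$ was arbitrary, $\qq$ is prime. Moreover, the injective map just found is multiplication by $x$ on $F(R/\qq)$. Hence $F(R/\qq)$ embeds in $F(R/\qq)_\qq$.
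\end{proof}

\emph{Until the end of the proof of Theorem~\ref{T:main}, we fix a homotopically smashing t-structure $(\Ucal,\Vcal)$ in $\Der(R)$.} The hypothesis on direct limits enters only through the next lemma.

\begin{lem}\label{L:inj}
Let $I$ be an ideal and $n\in\Z$. If $(R/I)[-n]\notin\Ucal$, then $E(R/\qq)[-n]\in\Vcal$ for some prime $\qq\supseteq I$.
\end{lem}

\begin{proof}
Choose $Y\in\Vcal$ with $\Hom((R/I)[-n],Y)\neq0$, and take $\qq$ as in Lemma~\ref{L:prime}. Let $Z=\RHom_R(R/\qq,Y)$, computed with a K-injective resolution of $Y$. It is a complex of $R/\qq$-modules with $H^n(Z)_\qq\neq0$.

For $X\in\Ucal$ and $i\le0$ we have $H^i\RHom_R(X,Y)=\Hom(X[-i],Y)=0$. A module has no non-zero maps to a complex with cohomology in positive degrees only, so
$$\Hom(X,Z)\simeq\Hom(X\otimes^{\mathbf L}_RR/\qq,Y)\simeq\Hom(R/\qq,\RHom_R(X,Y))=0.$$
Thus $Z\in\Vcal$. By Fact~\ref{F}(iv), $Z_\qq$ is a direct limit of finite direct sums of copies of $Z$, so $Z_\qq\in\Vcal$.

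Being a complex of $\kappa(\qq)$-vector spaces with $H^n(Z_\qq)\neq0$, the complex $Z_\qq$ has $\kappa(\qq)[-n]$ as a direct summand. Hence $\kappa(\qq)[-n]\in\Vcal$. Taking extensions, we get $L[-n]\in\Vcal$ for every $R_\qq$-module $L$ of finite length. Taking the direct limit in Fact~\ref{F}(iii), we get $E(R/\qq)[-n]\in\Vcal$.
\end{proof}

\begin{lem}\label{L:koszul}
If $X\in\Ucal$ and $\pp\in\Supp H^n(X)$, then $K(\pp)[-n]\in\Ucal$.
\end{lem}

\begin{proof}
Choose $z\in H^n(X)$ whose annihilator is contained in $\pp$. For every prime $\qq\supseteq\pp$, the surjection $Rz\to R/\qq$, $z\mapsto 1$, extends to a non-zero map $H^n(X)\to E(R/\qq)$. Since $E(R/\qq)$ is injective, we have
$$\Hom(X,E(R/\qq)[-n])\simeq\Hom_R(H^n(X),E(R/\qq))\neq0,$$
and so $E(R/\qq)[-n]\notin\Vcal$. By Lemma~\ref{L:inj}, $(R/I)[-n]\in\Ucal$ for all ideals $I\supseteq\pp$.

As $\Ucal$ is closed under extensions and $[1]$, it contains $M[-m]$ for every finitely generated $R/\pp$-module $M$ and every $m\le n$. By Fact~\ref{F}(ii), the soft truncations of $K(\pp)[-n]$ exhibit it as a finite iterated extension of such objects.
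\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Scal$ be the set of those complexes $K(\pp)[-n]$, with $\pp\in\Spec(R)$ and $n\in\Z$, which belong to $\Ucal$. They are compact, and $\Vcal\subseteq\Scal^{\perp}$. By Lemmas~\ref{L:detect} and~\ref{L:koszul}, every non-zero object of $\Ucal$ receives a non-zero map from an object of $\Scal$.

Let $Y\in\Scal^{\perp}$, with approximation triangle $U\to Y\to V\to U[1]$. For every $S\in\Scal$, the outer terms of the exact sequence
$$\Hom(S,V[-1])\to\Hom(S,U)\to\Hom(S,Y)$$
vanish. Hence $U=0$ and $Y\simeq V\in\Vcal$. This shows that $\Vcal=\Scal^{\perp}$.
\end{proof}

The same lemmas yield the classification of these t-structures. An \EMP{sp-filtration} is a family $\phi=(\phi(n))_{n\in\Z}$ of specialization closed subsets of $\Spec(R)$ with $\phi(n+1)\subseteq\phi(n)$ for all $n$. We attach to it
\begin{align*}
\Ucal_\phi&=\{X\in\Der(R)\mid\Supp H^n(X)\subseteq\phi(n)~\forall n\in\Z\},\\
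\Scal_\phi&=\{K(\pp)[-n]\mid n\in\Z,\ \pp\in\phi(n)\}.
\end{align*}
The subcategory $\Ucal_\phi$ is closed under $[1]$, extensions and coproducts, and it contains $\Scal_\phi$ by Fact~\ref{F}(ii). Also $\Scal_\phi[1]\subseteq\Scal_\phi$.

\begin{cor}[{\cite[Theorems 3.10 and 3.11]{AJS}}]\label{C:AJS}
The assignment $\phi\mapsto(\Ucal_\phi,\Scal_\phi^{\perp})$ is a bijection from the sp-filtrations to the compactly generated t-structures in $\Der(R)$.
\end{cor}

\begin{proof}
We claim that a t-structure $(\Ucal,\Vcal)$ with $\Scal_\phi\subseteq\Ucal\subseteq\Ucal_\phi$ satisfies $\Ucal=\Ucal_\phi$. Let $X\in\Ucal_\phi$, with approximation triangle $U\to X\to V\to U[1]$. Then $V\in\Ucal_\phi\cap\Scal_\phi^{\perp}$, so $V=0$ by Lemma~\ref{L:detect}. Thus $X\in\Ucal$, as claimed.

For any $\phi$, the claim applies to the t-structure generated by $\Scal_\phi$, see \ref{A:compact}. So $(\Ucal_\phi,\Scal_\phi^{\perp})$ is a compactly generated t-structure. It determines $\phi$, since $\pp\in\phi(n)$ if and only if $(R/\pp)[-n]\in\Ucal_\phi$.

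Finally, a compactly generated t-structure $(\Ucal,\Vcal)$ is homotopically smashing by \ref{A:compact}. As $\Ucal[1]\subseteq\Ucal$, the sets $\phi(n)=\bigcup_{X\in\Ucal}\Supp H^n(X)$ form an sp-filtration. We have $\Ucal\subseteq\Ucal_\phi$ by construction and $\Scal_\phi\subseteq\Ucal$ by Lemma~\ref{L:koszul}, so $\Ucal=\Ucal_\phi$ by the claim.
\end{proof}

\appendix
\section{Homotopically smashing t-structures in the standard derivator}

\begin{A}\label{A:hocolim}{\bf Directed homotopy colimits.}
The standard derivator of $R$ sends a small category $J$ to the derived category $\Der((\ModR)^J)$, whose objects are the $J$-shaped diagrams of complexes. By definition, $\hocolim_J$ is the left adjoint of the constant diagram functor $\Der(R)\to\Der((\ModR)^J)$. In \cite{SSV,HN}, a t-structure $(\Ucal,\Vcal)$ is called homotopically smashing if, for every directed $J$, the functor $\hocolim_J$ sends diagrams with all terms in $\Vcal$ into $\Vcal$.

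For directed $J$, both $\varinjlim_J\colon(\ModR)^J\to\ModR$ and its right adjoint, the constant diagram functor, are exact. Applied degreewise, they therefore induce an adjunction of derived categories. So $\hocolim_J$ is the degreewise direct limit, and the definition above coincides with the one in Section~\ref{S:proof}. The same translation is made in \cite[Fact 2.1 and Example A.2]{HN}.
\end{A}

\begin{A}\label{A:compact}{\bf Compactly generated t-structures.}
The following two general facts are used for Corollary~\ref{C:AJS} only. First, let $\Scal$ be a set of compact objects with $\Scal[1]\subseteq\Scal$. Then the smallest subcategory containing $\Scal$ and closed under $[1]$, extensions and coproducts is the aisle of a t-structure with coaisle $\Scal^{\perp}$ \cite[Theorem A.1]{AJSo}. We call it the t-structure \EMP{generated} by $\Scal$.

Second, if $P$ is a bounded complex of finitely generated projective modules, then $\Hom(P,-)=H^0\Hom_R(P,-)$ commutes with direct limits of complexes. Hence compactly generated t-structures are homotopically smashing, as is shown in greater generality in \cite{SSV}.
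\end{A}

\begin{thebibliography}{99}

\bibitem{AJS} L.~Alonso Tarr\'{i}o, A.~Jerem\'{i}as L\'{o}pez, and M.~Saor\'{i}n. Compactly generated t-structures on the derived category of a Noetherian ring. \emph{J. Algebra}, 324:313--346, 2010.

\bibitem{AJSo} L.~Alonso Tarr\'{i}o, A.~Jerem\'{i}as L\'{o}pez, and M.~J. Souto Salorio. Construction of t-structures and equivalences of derived categories. \emph{Trans. Amer. Math. Soc.}, 355:2523--2543, 2003.

\bibitem{BBD} A.~A. Be\u{\i}linson, J.~Bernstein, and P.~Deligne. Faisceaux pervers. \emph{Ast\'{e}risque}, 100, 1982.

\bibitem{BIK} D.~Benson, S.~B. Iyengar, and H.~Krause. Local cohomology and support for triangulated categories. \emph{Ann. Sci. \'{E}c. Norm. Sup\'{e}r. (4)}, 41, 2008.

\bibitem{BHLS} R.~Burklund, J.~Hahn, I.~Levy, and T.~M. Schlank. $K$-theoretic counterexamples to Ravenel's telescope conjecture. arXiv:2310.17459.

\bibitem{DS} U.~V. Dubey and G.~Sahoo. Compactly generated tensor t-structures on the derived categories of Noetherian schemes. \emph{Math. Z.}, 303, 2023. arXiv:2204.05015.

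\bibitem{FI} H.-B. Foxby and S.~Iyengar. Depth and amplitude for unbounded complexes. \emph{Contemp. Math.}, 331:119--137, 2003.

\bibitem{HHL} D.~Herbera, M.~Hrbek, and G.~Le Gros. Semi-Bousfield classes and nonmonotone perversities. arXiv:2605.30262.

\bibitem{Hcom} M.~Hrbek. Compactly generated t-structures in the derived category of a commutative ring. \emph{Math. Z.}, 295:47--72, 2020.

\bibitem{HN} M.~Hrbek and T.~Nakamura. Telescope conjecture for homotopically smashing t-structures over commutative noetherian rings. \emph{J. Pure Appl. Algebra}, 225:106571, 2021. arXiv:1907.11030.

\bibitem{Ke} B.~Keller. A remark on the generalized smashing conjecture. \emph{Manuscripta Math.}, 84:193--198, 1994.

\bibitem{LR} T.~Y. Lam and M.~L. Reyes. A prime ideal principle in commutative algebra. \emph{J. Algebra}, 319:3006--3027, 2008.

\bibitem{La} D.~Lazard. Autour de la platitude. \emph{Bull. Soc. Math. France}, 97:81--128, 1969.

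\bibitem{LS} Y.~Liu and D.~Stanley. A classification of nullity classes in the derived category of a ring. arXiv:1610.09523.

\bibitem{Mat} H.~Matsumura. \emph{Commutative ring theory}. Cambridge University Press, 1986.

\bibitem{N} A.~Neeman. The chromatic tower for $D(R)$. \emph{Topology}, 31:519--532, 1992.

\bibitem{R} D.~C. Ravenel. Localization with respect to certain periodic homology theories. \emph{Amer. J. Math.}, 106:351--414, 1984.

\bibitem{Sa} E.~Sabatini. Telescope conjecture for t-structures over noetherian path algebras. arXiv:2505.20803.

\bibitem{SSV} M.~Saor\'{i}n, J.~\v{S}\v{t}ov\'{i}\v{c}ek, and S.~Virili. t-Structures on stable derivators and Grothendieck hearts. \emph{Adv. Math.}, 429:109139, 2023.

\bibitem{Sp} N.~Spaltenstein. Resolutions of unbounded complexes. \emph{Compositio Math.}, 65:121--154, 1988.

\end{thebibliography}

\end{document}
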